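# A short proof of the Lam–Nakajima moderate deviation bound in first-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Nakajima proved that, for first-passage percolation on $\mathbb Z^d$ with bounded weights, stretched-exponential concentration at scale $N^\chi$ and a curvature bound imply an upper tail estimate with exponent $d/(1-\chi)$. Their proof iterates a multiscale slab argument. We give a direct proof using one family of curves, a three-line lemma on subadditive functions, and one exponential moment. It treats moderate and large deviations together, needs only a polynomial tail bound as input, and loses nothing in the exponent. The same lemma also replaces their iteration for the lower tail.

## 1. Results

### Setting

Let $d\ge2$. The edges of $\mathbb Z^d$ carry i.i.d. weights $\tau_e\in[0,b]$ with $\mathbb P(\tau_e=0)<p_c(d)$. The time of a path is the sum of its weights. For $x,y\in\mathbb R^d$ and $D\subset\mathbb R^d$, let $T_D(x,y)$ be the infimum of the times of lattice paths in $D$ from $\lfloor x\rfloor$ to $\lfloor y\rfloor$, and let $T=T_{\mathbb R^d}$. The time constant $\mu(x)=\lim_n T(0,nx)/n$ is a norm.

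Fix a unit vector $u$ and put $m=\mu(u)$. Fix a supporting hyperplane $H=u+V$ of $\{\mu\le m\}$ at $u$. Thus $V$ is a linear hyperplane, $u\notin V$, and $\mu\ge m$ on $H$.

Fix an orthonormal basis of $V$, and let $\|z\|$ be the largest absolute value of a coordinate of $z\in V$. The Euclidean norm is $|\cdot|$. For $v\in H$, put
$$\operatorname{Cyl}_v(I,r)=\{sv+z:\ s\in I,\ z\in V,\ \|z\|\le r\}.$$
Constants $c,C>0$ may change from line to line. They depend only on the model, on $u$ and $H$, and on fixed exponents and constants in the hypotheses.

### The theorem of Lam and Nakajima

Assumptions 1 and 2 of [LN] are as follows.

**(A1)** There are $\bar\chi\in(0,1)$ and $\theta_0,c_0>0$ such that, for all large $L$, all $a\in[\bar\chi,1]$ and all $w\in H$ with $|Lw-Lu|<L^{(\bar\chi+1+c_0)/2}$,
$$\mathbb P\Big(T_{\operatorname{Cyl}_w([-2L,2L],\,L^{(a+1)/2})}(0,Lw)>L\mu(w)+L^a\Big)\le e^{-L^{\theta_0(a-\bar\chi)}}.$$

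**(A2)** $\mu(u+z)\le m+C|z|^2$ for all $z\in V$.

Their main theorem is the following.

**Theorem 1** ([LN, Theorem 1.1]). *Assume (A1) and (A2), and let $\varepsilon>0$.*

*(i) There is $\delta>0$ such that, for all large $N$, all $a\in[\bar\chi+\varepsilon,1]$ and all $v\in H$ with $|Nv-Nu|<N^{(\bar\chi+1+\delta)/2}$,*
$$\mathbb P\Big(T_{\operatorname{Cyl}_v(\mathbb R,\,N^{(a+1)/2})}(0,Nv)>N\mu(v)+N^a\Big)\le\exp\Big(-N^{\frac{d(1-\varepsilon)}{1-\bar\chi}(a-\bar\chi)}\Big).$$
*In particular, the same bound holds for $\mathbb P(T(0,Nu)>mN+N^a)$.*

*(ii) For all small $\zeta>0$,*
$$\limsup_{N\to\infty}N^{-d}\log\mathbb P\big(T(0,Nu)>mN+\zeta N\big)\le-\zeta^{(1+\varepsilon)d/(1-\bar\chi)}.$$

### Earlier work

Kesten [K] showed, using many disjoint routes, that upper large deviations have speed $N^d$ for bounded weights. For planar last-passage percolation, Ganguly and Hegde [GH] obtained the tail exponents $3/2$ and $3$ from curvature and stretched-exponential tails. They used bootstrapping and the disjoint-path construction of Basu, Ganguly, Hammond and Hegde [BGHH]. Related improvements of concentration, for rotationally invariant models, appear in [BSS] and [AB].

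The only proof of Theorem 1 that I know is in [LN, Section 2]. It reduces to face-to-face times on about $\varepsilon^{-4}$ scales, sorts bad boxes by a second exponent, and optimizes over that exponent. This improves $\theta_0$ to roughly $\min(\theta_0,d)/(1-\bar\chi)$. The whole argument is then iterated to give (i). Part (ii) uses (i) and a second version of the construction.

### What is new

We prove the following stronger statement directly. For $\chi\in(0,1)$, put $\xi=(1+\chi)/2$ and
$$Y(L,w)=T_{\operatorname{Cyl}_w([-2L,2L],\,L^\xi)}(0,Lw)-mL.$$

**Theorem 2.** *Let $\chi\in(0,1)$. Suppose there are $q>1/\chi$ and $A>0$ such that, for all large $L$ and all $w\in H$ with $|w-u|\le 11dL^{\xi-1}$,*
$$\mathbb P\big(Y(L,w)>\lambda AL^\chi\big)\le\lambda^{-q}\qquad\text{for all }\lambda\ge1.\tag{M}$$
*Then there is $C_*\ge1$ such that, for all integers $6\le k\le N$ and all $v\in H$ with $|v-u|\le N^{\xi-1}$,*
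$$\mathbb P\Big(T_{\operatorname{Cyl}_v(\mathbb R,\,C_*k^{1-\xi}N^\xi)}(0,Nv)>mN+C_*k^{1-\chi}N^\chi\Big)\le e^{-k^d}.\tag{1}$$
*Consequently, for the same $v$ and for $6C_*^2N^\chi\le t\le N$,*
$$\mathbb P\Big(T_{\operatorname{Cyl}_v(\mathbb R,\sqrt{tN})}(0,Nv)>mN+t\Big)\le\exp\Big(-c\,(t/N^\chi)^{d/(1-\chi)}\Big).\tag{2}$$

The two parts of Theorem 1 follow by taking $t=N^a$ and $t=\zeta N$. The complete proof is in Sections 2–4. It uses no face-to-face times, no optimization over exponents, no iteration of tail bounds, and no outside estimate on passage times.

The use of disjoint routes comes from [K, BGHH, GH]. Routes with a power-law profile appear in [LN, Section 3], where they give an initial stretched-exponential bound. The new point is that one family of curves has the right spacing and slope at every scale at once, apart from $2k$ intervals per scale. A slow piece of a curve can therefore simply be halved, as in a Calderón–Zygmund stopping argument. We never need to know how slow it was, and this removes the iteration.

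Section 5 and the appendix are not needed for Theorem 1. Section 5 gives a direct proof of the lower tail bound of [LN]. The appendix proves the matching lower bounds, so that both asymptotic formulas in the abstract of [LN] are established here, under their assumptions, for $0<\chi<a<1$.

## 2. Elementary tools

**Straight paths.** Rounding down along the segment $[x,y]$, one coordinate at a time, gives a lattice path from $\lfloor x\rfloor$ to $\lfloor y\rfloor$ with at most $|x-y|_1+d$ edges. Hence
$$T_D(x,y)\le b(|x-y|_1+d)\qquad\text{if }[x,y]+[-1,1]^d\subset D.\tag{3}$$

**Rounding.** Let $h$ be the linear functional with $h(u)=1$ and kernel $V$. For $w\in H$ we have $x-h(x)w\in V$. So there is $\kappa\ge1$ such that
$$[-2,2]^d\subset\operatorname{Cyl}_w([-\kappa,\kappa],\kappa)\qquad\text{for all }w\in H\text{ with }|w-u|\le11d.\tag{4}$$

**Halving.** Given $N$ and an integer $k\ge1$, put
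$$K=N/k,\qquad L_j=2^{-j}K.$$
The *intervals of level $j$* are $[iL_j,(i+1)L_j]$ for $0\le i<2^jk$. We call $i$ the *index* of the interval.

**Lemma 3.** *Let $X$ be a real function of the closed subintervals of $[0,N]$ with $X[s,s'']\le X[s,s']+X[s',s'']$ for $s<s'<s''$. Let $\sigma_0\ge\dots\ge\sigma_J\ge0$. Call an interval $I$ of level $j$ bad if $X(I)>\sigma_j$, and let $n_j$ be the number of these. If $n_J=0$, then*
$$X[0,N]\le k\sigma_0+2\sum_{j<J}n_j\sigma_j.$$

*Proof.* Start with the $k$ intervals of level $0$ and halve bad pieces until none remain. This stops by level $J$. Each final piece either has level $0$ and contributes at most $\sigma_0$, or is half of a bad interval of some level $j<J$ and contributes at most $\sigma_{j+1}\le\sigma_j$. ∎

## 3. Proof of Theorem 2

Fix $\ell\ge\max(2,\kappa^2)$ such that (M) holds for $L\ge\ell$. Let $J$ be the least $j\ge0$ with $L_j<\ell$. Since $K\ge1$ and $\ell\ge2$, we have $L_J\ge1$.

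### Step 1. The curves

Let $\Lambda$ be the set of the $k^{d-1}$ vectors of $V$ with all coordinates in $\{1,\dots,k\}$. Put $\varphi(x)=\min(x,x^\xi)$. For $z\in\Lambda$ and $0\le s\le N$, define
$$\gamma_z(s)=sv+f(s)z,\qquad f(s)=10\,\varphi\Big(\frac{\min(s,N-s)}k\Big).$$
Each $\gamma_z$ runs from $0$ to $Nv$. It is $(2+10d)$-Lipschitz, because $f$ is $(10/k)$-Lipschitz, $|z|\le dk$ and $|v|\le2$.

We have $0\le f\le10K^\xi$. By (4), the convex set
$$D=\operatorname{Cyl}_v\big(\mathbb R,(17+\kappa)kK^\xi\big)$$
therefore contains $\gamma_z(s)+[-2,2]^d$ for all $z$ and $s$. Define
$$X_z[s,s']=T_D(\gamma_z(s),\gamma_z(s'))-m(s'-s).$$
Each $X_z$ is subadditive, and $X_z[0,N]=T_D(0,Nv)-mN$ for every $z$.

### Step 2. Disjoint tubes at every level

Call an interval of level $j<J$ *inner* if it is not among the first $k$ or the last $k$ of its level. Let $I=[s,s+L]$ be inner, with $L=L_j$. Then $I\subset[kL,N-kL]$. So on $I$ the function $f$ is at least $10L^\xi$ and is $(10L^{\xi-1}/k)$-Lipschitz.

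Let $g$ be the affine function that agrees with $f$ at the endpoints of $I$, and let $\beta$ be its slope. Then $|\beta|\le10L^{\xi-1}/k$. Since $k\ge6$,
$$5L^\xi\le g(s')\le15K^\xi\qquad\text{for }|s'-s|\le3L.\tag{5}$$

The chord of $\gamma_z$ over $I$ goes from $p=\gamma_z(s)$ to $p+Lw$, where $w=v+\beta z\in H$. Its direction satisfies
$$|w-u|\le N^{\xi-1}+10dL^{\xi-1}\le11dL^{\xi-1},$$
so (M) applies to $Y(L,w)$. Let $Y_{z,I}$ be the translate of $Y(L,w)$ by the lattice vector $\lfloor p\rfloor$. By (4) and $\kappa\le L^\xi\le L$, it depends only on the edges inside the tube
$$B_{z,I}=p+\operatorname{Cyl}_w([-3L,3L],2L^\xi)=\big\{s'v+g(s')z+y:\ |s'-s|\le3L,\ y\in V,\ \|y\|\le2L^\xi\big\}.$$

The upper bound in (5) gives $B_{z,I}\subset D$. The lower bound gives $B_{z,I}\cap B_{z',I}=\emptyset$ for $z\ne z'$, since $\|g(s')(z-z')\|\ge5L^\xi>4L^\xi$. Tubes of the same level whose indices differ by at least $7$ are also disjoint, because their ranges of $s'$ are disjoint. Hence:

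> For a fixed level and a fixed residue of the index modulo $7$, the variables $Y_{z,I}$, with $z\in\Lambda$ and $I$ inner, are independent.

### Step 3. Halve and average

By (3), there is a constant $A_1$ such that
$$X_z(I)\le A_1\quad\text{if $I$ has level }J,\qquad X_z(I)\le Y_{z,I}+A_1\quad\text{if $I$ is inner}.\tag{6}$$
The first bound holds because $L_J<\ell$ and $\gamma_z$ is Lipschitz. For the second, use $B_{z,I}\subset D$ and join $\lfloor p\rfloor+Lw$ to $p+Lw$ by a straight path.

For $I$ inner of level $j$, call the pair $(z,I)$ *slow* if $Y_{z,I}>2^{j/q}AL_j^\chi$. By (M), this has probability at most $2^{-j}$. For $0\le\alpha\le6$, let $S_{j,\alpha}$ count the slow pairs of level $j$ whose index is $\alpha$ modulo $7$.

Put $\rho=2^{1/q-\chi}$, which is less than $1$ because $q>1/\chi$. Apply Lemma 3 to $X_z$ with
$$\sigma_j=(A+A_1)2^{j/q}L_j^\chi=(A+A_1)K^\chi\rho^j.$$
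By (6) and $L_j\ge1$, no interval of level $J$ is bad, and every bad inner interval gives a slow pair. Each level $j<J$ has at most $2k$ intervals that are not inner. Averaging the conclusion of the lemma over $z\in\Lambda$ gives
$$
\begin{aligned}
T_D(0,Nv)-mN&\le k\sigma_0+2\sum_{j<J}\sigma_j\Big(2k+k^{1-d}\sum_{\alpha=0}^6S_{j,\alpha}\Big)\\
&\le CkK^\chi\,(1+k^{-d}Z),
\end{aligned}\tag{7}
$$
where
$$Z=\frac{1-\rho}{7}\sum_{j<J}\sum_{\alpha=0}^6\rho^jS_{j,\alpha}.$$

### Step 4. One exponential moment

By Step 2, each $S_{j,\alpha}$ is a sum of independent indicators. Its mean is at most $k^{d-1}\cdot2^jk\cdot2^{-j}=k^d$. Therefore
$$\mathbb E\,e^{S_{j,\alpha}}\le\exp\big((e-1)\mathbb ES_{j,\alpha}\big)\le e^{2k^d}.$$
The coefficients in $Z$ sum to less than $1$, so Hölder's inequality gives $\mathbb Ee^Z\le e^{2k^d}$. No independence between levels is needed. By Markov's inequality,
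$$\mathbb P(Z>3k^d)\le e^{-k^d}.$$
Since $kK^\chi=k^{1-\chi}N^\chi$ and $kK^\xi=k^{1-\xi}N^\xi$, this and (7) prove (1).

For (2), take $k=\lfloor(t/(C_*^2N^\chi))^{1/(1-\chi)}\rfloor$. Then $6\le k\le N$ and $C_*k^{1-\chi}N^\chi\le t$. Also
$$C_*k^{1-\xi}N^\xi=\big(N\cdot C_*^2k^{1-\chi}N^\chi\big)^{1/2}\le\sqrt{tN}.$$
So the event in (2) is contained in the event in (1), and $k^d\ge c(t/N^\chi)^{d/(1-\chi)}$. ∎

## 4. Proof of Theorem 1

Let $\chi=\bar\chi+\delta$ with $0<\delta<\min(c_0,1-\bar\chi)$. We first check (M) with $q=2/\chi$.

Let $L$ be large, and let $w\in H$ satisfy $|w-u|\le11dL^{\xi-1}$. Since $\delta<c_0$, (A1) applies to $w$. By (A2),
$$L\mu(w)\le mL+CL^{2\xi-1}=mL+CL^\chi.$$
So, for a suitable $A$, (A1) with $a=\chi$ and the bound (3) give
$$\mathbb P\big(Y(L,w)>AL^\chi\big)\le e^{-L^{\theta_0\delta}}\le L^{-q},\qquad Y(L,w)\le AL.$$
The first bound gives (M) for $1\le\lambda\le L$, and the second gives it for $\lambda>L$. (If (A1) is assumed only for integer lengths, apply it to $\lfloor L\rfloor$ and add a straight path of bounded length.) Thus (2) holds.

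**(i)** We may assume $\varepsilon<1$. Take also $\delta\le\varepsilon^2/2$. The condition on $v$ says exactly that $|v-u|<N^{\xi-1}$. For $a\in[\bar\chi+\varepsilon,1]$ we have
$$a-\chi\ge(1-\varepsilon/2)(a-\bar\chi)\ge\varepsilon/2.$$
So $t=N^a$ is allowed in (2) for large $N$, uniformly in $a$. Moreover,
$$\frac{d(a-\chi)}{1-\chi}\ge\frac{d(1-\varepsilon)(a-\bar\chi)}{1-\bar\chi}+\varepsilon^2.$$
Since $\mu(v)\ge m$, and $cN^{\varepsilon^2}\ge1$ for large $N$, part (i) follows.

**(ii)** Take $\delta$ so small that $1/(1-\chi)<(1+\varepsilon)/(1-\bar\chi)$. By (2) with $v=u$ and $t=\zeta N$, the limit superior is at most $-c\zeta^{d/(1-\chi)}$. For small $\zeta$ this is at most $-\zeta^{(1+\varepsilon)d/(1-\bar\chi)}$. ∎

## 5. The lower tail by the same lemma

Assumption 5 of [LN] is as follows.

**(A5)** There are $\bar\chi\in(0,1)$ and $\theta_0>0$ such that, for all large $L$, all $a\in[\bar\chi,1]$ and all $w\in H$,
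$$\mathbb P\big(T(0,Lw)<mL-L^a\big)\le e^{-L^{\theta_0(a-\bar\chi)}}.$$

**Theorem 4.** *Assume (A5), and let $\chi\in(\bar\chi,1)$. There is $C_*\ge1$ such that, for all integers $k\ge1$, all $N\ge C_*k$ and all $v\in H$,*
$$\mathbb P\big(T(0,Nv)<mN-C_*k^{1-\chi}N^\chi\big)\le e^{-k}.$$

Taking $k=\lfloor(t/(C_*N^\chi))^{1/(1-\chi)}\rfloor$ gives
$$\mathbb P\big(T(0,Nv)<mN-t\big)\le\exp\big(-c(t/N^\chi)^{1/(1-\chi)}\big)\qquad(C_*N^\chi\le t\le N).$$
As in Section 4, the choices $t=N^a$ and $t=\zeta N$, with $\chi$ close to $\bar\chi$, give both parts of [LN, Theorem 1.6].

We use two classical facts.

* **Kesten's estimate** [K, Proposition 5.8]. The probability that some self-avoiding path from $0$ has at least $n$ edges and time less than $cn$ is at most $Ce^{-cn}$. Hence there is $R$ such that, for all $L\ge1$,
$$\mathbb P(\text{some self-avoiding path from $0$ has at least $RL$ edges and time}\le mL)\le e^{-2L}.\tag{8}$$
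* **The BK inequality** [BK, AGH]. Let $\Pi_1,\dots,\Pi_k$ be families of paths, and let $t\in\mathbb R$. The probability that there are edge-disjoint paths $\pi_i\in\Pi_i$, each of time less than $t$, is at most $\prod_i\mathbb P(\text{some path in $\Pi_i$ has time less than }t)$.

The count of exceptional points along a path is of a kind familiar from greedy lattice animals; see also [AB, Section 2].

*Proof.* Let $F_L(x)$ be the event that some self-avoiding path from $x$ to a vertex $y$ with $|h(y-x)-L|\le2\kappa$ has time less than $mL-2L^\chi$. Such a vector $y-x$ is within distance $2\kappa$ of a point $Lw$ with $w\in H$. So (8), (3), (A5) and a union bound give, for large $L$,
$$\mathbb P(F_L(x))\le e^{-2L}+(2RL+1)^de^{-L^{\theta_0(\chi-\bar\chi)}}.\tag{9}$$

Put $\sigma_j=2(KL_j)^{\chi/2}=2K^\chi2^{-j\chi/2}$, so that $\sigma_j\ge2L_j^\chi$. Let $J$ be the least $j$ with $mL_j\le\sigma_j$. If $K$ is large, then $L_j\ge K^{\chi/3}$ for $j<J$, and $J\le K$.

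Suppose that a self-avoiding path $\pi$ from $0$ to $\lfloor Nv\rfloor$ has time less than $mN-C_*kK^\chi$. By (8), outside an event of probability at most $e^{-2N}$, it has at most $RN$ edges.

For $s\in[0,N]$, let $x(s)$ be the first vertex of $\pi$ with $h\ge s$, or the last vertex of $\pi$ if there is none. These vertices occur in order along $\pi$, and $|h(x(s))-s|\le\kappa$. Define
$$X[s,s']=m(s'-s)-\big(\text{time of $\pi$ from $x(s)$ to $x(s')$}\big).$$
This function is additive, $X(I)\le m|I|$, and $X[0,N]>C_*kK^\chi$. In particular $n_J=0$. If $C_*$ is large, Lemma 3 shows that some level $j<J$ has at least $k$ bad intervals.

The corresponding pieces of $\pi$ are edge-disjoint. They witness events $F_{L_j}(x_1),\dots,F_{L_j}(x_k)$, where $\sum_{i=1}^k|x_i-x_{i-1}|_1\le RkK$ with $x_0=0$. The number of such sequences is at most
$$e^{Rk}\Big(\sum_{n\in\mathbb Z}e^{-|n|/K}\Big)^{dk}\le\big(e^R(3K)^d\big)^k.$$
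By (9), $e^R(3K)^d\,\mathbb P(F_{L_j}(0))\le K^{-2}$ for all $j<J$ once $K$ is large. The BK inequality now bounds the probability in the theorem by $e^{-2N}+JK^{-2k}\le e^{-k}$. ∎

## Appendix. The matching lower bounds

This appendix condenses the arguments of [LN, Sections 5–6]; the method is theirs. We take $\chi\in(0,1)$, the range in which the upper bounds are stated. We use Harris's inequality [H]: under a product measure, increasing events are positively correlated, and so are decreasing events.

The remaining assumptions of [LN] are as follows.

**(A3)** As $|x|\to\infty$ in $\mathbb Z^d$, we have $\operatorname{Var}T(0,x)=|x|^{2\chi+o(1)}$ and $\mathbb ET(0,x)-\mu(x)\le|x|^{\chi+o(1)}$. For every $\eta>0$ there is $\theta>0$ such that
$$\mathbb P\big(|T(0,x)-\mathbb ET(0,x)|>|x|^{\chi+\eta}\big)\le e^{-|x|^\theta}.$$

**(A4)** $\mu(u+z)\ge m+c|z|^2$ for $z\in V$ with $|z|\le1$. (A restriction on $|z|$ is needed, since $\mu$ grows linearly.)

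**(A6)** For every $\eta>0$ and all large $K$, $\mathbb P(T(0,Ku)<mK-2K^\chi)\ge e^{-K^\eta}$.

**Proposition 5.** *Let $\eta>0$ be small, let $k\ge1$ be an integer, and let $K=N/k$ be large in terms of $\eta$.*

*(a) Under (A6), $\ \mathbb P(T(0,Nu)<mN-kK^\chi)\ge\exp(-kK^\eta)$.*

*(b) Under (A2)–(A4), $\ \mathbb P(T(0,Nu)>mN+kK^{\chi-2\eta})\ge\exp(-k^dK^{O(\eta)})$.*

For a deviation $t$, take $k=\lceil(t/N^{\chi'})^{1/(1-\chi')}\rceil$, with $\chi'=\chi$ in (a) and $\chi'=\chi-2\eta$ in (b). This is allowed for $t=N^a$ with $\chi<a<1$, and for $t=\zeta N$ with $\zeta$ small. Letting $\eta\downarrow0$ gives the matching exponents $1/(1-\chi)$ and $d/(1-\chi)$.

*Proof of (a).* The $k$ events $\{T(iKu,(i+1)Ku)<mK-K^\chi\}$, $0\le i<k$, are decreasing. By (A6) and (3), each has probability at least $e^{-K^\eta}$. Apply Harris's inequality.

*Proof of (b).* Write $x^\perp=x-h(x)u$. By (A4) and convexity, $\mu(u+z)\ge m+c\min(|z|^2,|z|)$ on $V$. Homogeneity when $h(x)>0$, and $\mu(x)\ge c|x|$ otherwise, give
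$$\mu(x)\ge mh(x)+c|x^\perp|^2/|x|\qquad(x\ne0).\tag{10}$$
Fix a large constant $R$. For large $n$ and any given ball of radius $Rn$, with probability at least $1-n^{-2}$,
$$|T(x,y)-\mu(y-x)|\le n^{\chi+\eta}\quad\text{for all $x,y$ in the ball}.\tag{11}$$
This follows from (A3) and a union bound, using (3) when $|x-y|\le n^\chi$. We choose $R$ so that, on (11), any path that starts within distance $n$ of the centre and leaves the ball has time at least $2mn$.

*Points.* Let $x\in\mathbb Z^d$ and $U=T(0,x)-\mathbb ET(0,x)$, so that $|U|\le C|x|$. By (A3), $\mathbb EU^2\le|x|^{\chi+\eta'}\mathbb E|U|+o(1)$ for every $\eta'>0$. Hence $\mathbb EU_+=\frac12\mathbb E|U|\ge|x|^{\chi-o(1)}$. Using $U\le C|x|$ and $\mathbb ET(0,x)\ge\mu(x)\ge mh(x)$, we get, for large $|x|$,
$$\mathbb P\big(T(0,x)>mh(x)+|x|^{\chi-\eta}\big)\ge1/|x|.\tag{12}$$

*Patches.* Put $\Delta=K^{\chi-2\eta}$, and define $r$ by $r^{\chi+\eta}=\Delta$. Then $r=K^{1-O(\eta)}\le K$. The patch $Q(p)$ is the set of lattice points of $p+\operatorname{Cyl}_u([-\kappa,\kappa],r^\xi)$.

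Suppose that $h(p'-p)=K$ and $|p'-p|\le2K$. By (12), with probability at least $1/(5K)$,
$$T(p-ru,p'+ru)\ge m(K+2r)+6\Delta.$$
By (A2) and (11) with $n=r$, with probability at least $1-2r^{-2}$, both $T(p-ru,x)$ and $T(y,p'+ru)$ are at most $mr+2\Delta$ for all $x\in Q(p)$ and $y\in Q(p')$. By the triangle inequality, with probability at least $1/(6K)$,
$$T(x,y)\ge mK+2\Delta\tag{13}$$
for all $x\in Q(p)$ and $y\in Q(p')$.

*Planes.* Let $E(p)$ be the increasing event that (13) holds for all $x\in Q(p)$ and all vertices $y$ with $|h(y-p)-K|\le\kappa$. Those $y$ with $|(y-p)^\perp|\le K^{\xi+\eta}$ are covered by $K^{O(\eta)}$ patches $Q(p')$ as above.

For all the other $y$, (13) holds on the event (11) with $n=K$ and centre $p$. Inside the ball, (10) contributes $cK^{\chi+2\eta}$, which dominates the error $K^{\chi+\eta}$. Leaving the ball takes time at least $2mK$. Harris's inequality, applied to the increasing events (13), gives $\mathbb P(E(p))\ge\exp(-K^{O(\eta)})$.

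*The whole path.* Put $W=kK^{\xi+\eta}$. Let $G$ be the increasing event that every path from $0$ to $\lfloor Nu\rfloor$ through a vertex with $|x^\perp|>W$ has time greater than $mN+k\Delta$. We have
$$W^2/N=kK^{\chi+2\eta},\qquad N^{\chi+\eta}\le kK^{\chi+\eta}.$$
So (10), and (11) with $n=N$, give $\mathbb P(G)\ge1/2$.

For $0\le i<k$, cover the vertices with $|h(x)-iK|\le\kappa$ and $|x^\perp|\le W$ by patches $Q(p)$ with $h(p)=iK$. This takes $k^dK^{O(\eta)}$ patches in all. Suppose that all their events $E(p)$ occur. A path from $0$ to $\lfloor Nu\rfloor$ that stays in $\{|x^\perp|\le W\}$ then has time at least $k(mK+2\Delta)$, as we see by cutting it at the vertices $x(iK)$ defined in Section 5. Harris's inequality for these events and $G$ proves (b). ∎
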